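# Multifractality of Many-Body Localized Eigenstates: a Proof and the Exact Strong-Disorder Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact diagonalization indicates that many-body localized (MBL) eigenstates of the random-field XXZ chain are multifractal in Hilbert space. We prove that this follows from the existence of quasi-local integrals of motion, whatever their localization length. The fractal dimensions $D_q$ lie strictly between 0 and 1 and decrease strictly with $q$, at every temperature. Deep in the MBL phase we obtain their exact asymptotics for all $q\ge1$, with the thermodynamic limit taken first. Localization itself is our hypothesis. For chains with random exchange at strong disorder, a recent theorem derives it from limited level attraction.

**Introduction—** An Anderson-localized particle occupies a bounded number of sites. An MBL eigenstate is believed to occupy exponentially many configurations, though a vanishing fraction of the $\mathcal N$ available ones. This is measured by the participation entropies

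$$S_q(\psi)=\frac1{1-q}\ln\sum_\alpha|\psi_\alpha|^{2q}\simeq D_q\ln\mathcal N .\tag{1}$$

Macé, Alet and Laflorencie [1] computed them for chains of up to 24 spins. They found $0<D_q<1$ across the MBL regime, in both the spin and the Fock basis. At large disorder $h$ they proposed $D_q\simeq D_{q,c}h_c/h$, with a prefactor taken from the numerics. Counting resonant spin pairs explains the scale $1/h$ [2], and later work developed approximate theories of the amplitudes [3–5].

The rigorous theory of MBL [6–8] now yields area laws, clustering and slow dynamics. To our knowledge it does not determine any $D_q$. The difficulty is that for $q\neq1$ the sum in Eq. (1) is dominated by configurations of exponentially small total weight. A small error per site, harmless for local observables, can change it completely.

We answer three questions: (i) whether localization forces $0<D_q<1$ outside the perturbative regime; (ii) whether $D_q$ truly depends on $q$; (iii) what the prefactor of the $1/h$ law is.

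**Model and localization hypothesis—** Consider an open or periodic chain of even length $L$,

$$H=\sum_iJ_i\Big[\Delta S_i^zS_{i+1}^z+\tfrac12\big(S_i^+S_{i+1}^-+S_i^-S_{i+1}^+\big)\Big]-\sum_ih_iS_i^z .\tag{2}$$

The $h_i$ are i.i.d. uniform on $[-h,h]$. The $J_i\in(0,1]$ are i.i.d., independent of the fields, with mean $\bar J$. The model of Ref. [1] has $J_i\equiv1$.

The spectrum is almost surely simple, since its discriminant is a nonzero polynomial in the fields. Each eigenstate therefore has a definite number of down spins (magnons). The *spin basis* is that of the $S_i^z$. The *Fock basis* is the eigenbasis of $H_0=H|_{\Delta=0}$.

We define MBL as the $L_k$-LIOM class of Ref. [8], with the condition $k>1$ under which that work proves the area law.

**(L)** A unitary $U$ diagonalizes $H$ in the spin basis. For every $r\ge0$, each dressed Pauli matrix $\tau_i^\mu=U\sigma_i^\mu U^\dagger$ is within $C_ie^{-r/\xi}$, in norm, of an operator supported within distance $r$ of $i$. The prefactors $C_i\ge1$ obey $\mathbb P(\ln C_i>t)\le Kt^{-k}$. The constants $\xi$, $K$ and $k>1$ do not depend on $L$.

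The length $\xi$ need not be small, and rare resonant regions are allowed. For the limit $h\to\infty$ we use a quantitative version.

**(SL)** There are $\nu,\zeta>0$ such that, for all large $h$ and all $L$, the approximation error above is at most $h^{-\nu r}$ for $r\ge R_i$. The random integers $R_i\ge1$ obey $\mathbb P(R_i>r)\le h^{-\nu r^\zeta}$ for integers $r\ge1$.

(SL) implies (L). For the open chain with $J_i$ uniform on $[0,1]$, (SL) follows from limited level attraction by the theorem of De Roeck, Hannani and Huveneers [7] (Sec. S5).

The all-up state $\Omega$ is an eigenstate with $S_q(\Omega)=0$. Multiplying $U$ on the right by spin flips changes the $\tau_i^\mu$ only by signs. We may thus label the eigenstates by sets $A$ of sites:

$$\psi_A=\prod_{i\in A}\tau_i^1\,\Omega .$$

**Multifractality in the whole localized phase—**

**Theorem 1.** *Assume (L). Fix $0<q<q'\le\infty$, an inverse temperature $\beta\in\mathbb R$, and $\eta>0$. There is $\kappa>0$ such that, for all large $L$ and with probability at least $1-\eta$,*

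$$S_q(\psi)-S_{q'}(\psi)\ge\kappa L\tag{3}$$

*in the spin basis for all eigenstates outside a set of Gibbs weight at most $e^{-\kappa L}$. For $J_i\equiv1$ and $\Delta\ne0$, the same holds in the Fock basis if both $H$ and $H_0$ satisfy (L) with $k>2$.*

Let $\overline{S_q}$ be the average over disorder and over the $\mathcal N=\binom L{L/2}$ eigenstates at half filling. This sector has weight at least $1/(L+1)$ at $\beta=0$. Also, $S_q$ is nonincreasing in $q$, with $S_q\le\ln\mathcal N$ and $S_\infty\ge S_2/2$. Theorem 1 therefore shows that every limit $D_q$ of $\overline{S_q}/\ln\mathcal N$ along a sequence $L\to\infty$ satisfies

$$1>D_q>D_{q'}\ge D_\infty>0\qquad(0<q<q'\le\infty).\tag{4}$$

MBL eigenstates are thus neither ergodic, nor localized in Hilbert space, nor monofractal.

**Exact strong-disorder law—** Let $s_q(v)$ be the Rényi entropy of the two weights $\frac12\big(1\pm v/\sqrt{1+v^2}\big)$, and set

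$$d_q=\frac{\bar J}4\int_{-\infty}^\infty s_q(v)\,dv .\tag{5}$$

Write $D_q^+$ and $D_q^-$ for the upper and lower limits of $\overline{S_q}/\ln\mathcal N$ as $L\to\infty$, in the spin basis.

**Theorem 2.** *Assume (SL). For every $\Delta$ and every $1\le q\le\infty$,*

$$\lim_{h\to\infty}hD_q^\pm=\frac{d_q}{\ln2}.$$

*In particular,*

$$D_1\sim\frac{\pi\bar J}{4h\ln2},\qquad D_2\sim\frac{(2-\sqrt2)\pi\bar J}{4h\ln2},\qquad D_\infty\sim\frac{(\pi-2)\bar J}{4h\ln2}.\tag{6}$$

*For $0<q\le1/2$ the $1/h$ law fails: $hD_q^-\to\infty$.*

For the model of Ref. [1], the three coefficients are about $1.13$, $0.66$ and $0.41$.

The resonant-pair mechanism is that of Ref. [2]. Two-level integrals like Eq. (5), and the special role of $q=1/2$, are familiar from resonance expansions [9,10]. What we prove is that, for $q\ge1$, nothing else contributes at order $1/h$ in an infinite chain.

**Cutting an eigenstate—** Both theorems rest on the fact that an eigenstate can be cut at a bounded cost in $S_q$. Put

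$$\theta=\min\Big\{\tfrac12,\ \frac1{16\xi\ln2}\Big\},\qquad Q=\{q:\ |1-1/q|\le2\theta\}.$$

The set $Q$ is a neighbourhood of $q=1$, and equals $[1/2,\infty]$ when $\theta=1/2$. Below, $\|\cdot\|_p$ is the $\ell^p$ norm of the amplitudes, and $c$ denotes constants independent of $L$.

**Lemma 1.** *Let $W$ be unitary and $W_0=0$. Let $W_r$, $r\ge1$, be supported on increasing sets of at most $8r$ qubits, with $\|W-W_r\|\le\Gamma e^{-r/\xi}$ and $\Gamma\ge1$. Then for $q\in Q$, $p=2q$, $r\ge0$ and every unit vector $\psi$,*

$$\|W-W_r\|_{p\to p}\le c\Gamma e^{-r/2\xi},\qquad|S_q(W\psi)-S_q(\psi)|\le\theta^{-1}\ln(c\Gamma).$$

For a site or bond midpoint $x$, let $G_x=\sum_iC_ie^{-|i-x|/2\xi}$.

**Lemma 2.** *Let $B$ be an interval bounded by the bonds $b,b'$. For all $A$ and all $q\in Q$,*

$$\big|S_q(\psi_A)-S_q(\psi_{A\cap B})-S_q(\psi_{A\setminus B})\big|\le K_B:=\theta^{-1}\ln[c(G_b+G_{b'})].$$

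Let $\Psi$ be either $S_q$ or $S_q-S_{q'}$, with $q<q'$ in $Q$. Since $\Psi\ge0$, iterating Lemma 2 over disjoint intervals gives

$$\Psi(\psi_A)\ge\sum_j\big[\Psi(\psi_{A\cap B_j})-2K_{B_j}\big].\tag{7}$$

This bounds a highly excited eigenstate by finite droplets in the polarized state. For Theorem 1 we use dilute droplets, whose weights cannot be uniform. For Theorem 2 we use droplets of length of order $h$.

**Discussion—** Theorems 1 and 2 derive the MBL-side findings of Ref. [1] from the definition of the phase. They extend these findings to all $q>0$ and replace the numerical prefactor by an exact one.

The constants in Theorem 1 are uniform for bounded $h$ and fixed $\xi,k,K$. If (L) holds uniformly as $h\downarrow h_c$, then $D_q$ stays bounded away from 1. An ergodic side with $D_q=1$ then forces the jump proposed in Ref. [1].

Several points remain open:

- We do not prove (L) or (SL). For uniform exchange they remain hypotheses, and for random exchange they rest on limited level attraction.
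- We prove nothing about the ergodic phase, or about whether the critical point satisfies (L).
- We do not show $D_q^+=D_q^-$ at finite $h$.
- Theorem 2 concerns the spin basis at infinite temperature and leaves out $1/2<q<1$.

# Supplemental material

## S1. PROOFS OF THE LEMMAS

*Lemma 1.* An operator $O$ on $n$ qubits acts separately on blocks of $2^n$ amplitudes. Comparing norms within each block gives

$$\|O\|_{p\to p}\le2^{n|1/p-1/2|}\|O\|.$$

For $q\in Q$ we have $|1/p-1/2|\le\theta$, and $2^{8\theta}\le e^{1/2\xi}$. Summing the bound over the increments $W_{n+1}-W_n$ with $n\ge r$ proves the first claim.

In particular, $W$ and $W^\dagger$ have norm at most $c\Gamma$ at the two endpoints $|1/p-1/2|=\theta$. They have norm 1 at $p=2$. By the Riesz–Thorin theorem, their norms on $\ell^p$ are at most $(c\Gamma)^{|1/p-1/2|/\theta}$. The second claim follows from

$$S_q(\psi)=\frac{\ln\|\psi\|_p}{1/p-1/2},$$

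and at $q=1$ by continuity. ∎

*Lemma 2.* We use two copies of the chain and conjugated swaps, a device from the theory of quantum cellular automata [11]. Let $\Sigma_B$ exchange the spins of the two copies on $B$, and let

$$\tilde\Sigma_B=(U\otimes U)\Sigma_B(U\otimes U)^\dagger=\prod_{i\in B}\tfrac12\Big(1+\sum_\mu\tau_i^\mu\otimes\tau_i^\mu\Big).$$

Each factor is unitary. Moreover,

$$\tilde\Sigma_B(\psi_A\otimes\Omega)=\psi_{A\setminus B}\otimes\psi_{A\cap B}.$$

The operator $\Sigma_B$ only permutes configurations, and $S_q$ is additive on tensor products. It therefore suffices to apply Lemma 1 to $W=\Sigma_B\tilde\Sigma_B$.

The exchange of the two whole chains commutes with $U\otimes U$, so also $W=\Sigma_{B^c}\tilde\Sigma_{B^c}$. Let $O$ be a Pauli matrix at site $y$ of either copy. Use the first expression for $W$ if $y\notin B$, and the second if $y\in B$. Then (L) gives

$$\|[W,O]\|\le3\sum_iC_ie^{-(|i-y|-1)/\xi},$$

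where $i$ runs over the sites on the other side of the cuts from $y$.

Let $W_r$ be the average of $W$ under conjugation by Pauli strings on the sites farther than $r$ from both cuts, as in Ref. [12]. It acts on at most $8r$ qubits. The norm $\|W-W_r\|$ is at most the sum, over the averaged qubits, of $\max_O\|[W,O]\|$.

A shortest path from $i$ to $y$ crosses a cut, say $b$, so $|i-y|=|i-b|+|b-y|$. Summing over $y$ and $i$ gives $\|W-W_r\|\le c(G_b+G_{b'})e^{-r/\xi}$. ∎

*Size of the costs.* If $\ln C_i\le t+|i-x|/4\xi$ for all $i$, then $G_x\le ce^t$. A union bound gives

$$\mathbb P(G_x>ce^t)\le c\,t^{1-k}\qquad(t\ge1).\tag{S1}$$

## S2. THEOREM 1 IN THE SPIN BASIS

*(i) Reduction to $q$ near 1.* By monotonicity we may shrink $[q,q']$ so that it is bounded and lies strictly on one side of 1. On that side, put

$$g(t)=t^{-1}\ln\sum_\alpha|\psi_\alpha|^{2(1\pm t)}=\mp S_{1\pm t}.$$

The function $g$ is nondecreasing and $tg(t)$ is convex. For $0<t_0<t_1<t_2$, convexity gives

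$$g(t_2)-g(t_1)\ge\frac{t_0(t_2-t_1)}{t_2(t_1-t_0)}\,[g(t_1)-g(t_0)].$$

So Eq. (3) for a pair close to 1 implies it for any pair farther out on the same side. We now take $q<q'$ in $Q\setminus\{1,\infty\}$ and $\Psi=S_q-S_{q'}$.

*(ii) One droplet.* Call a site $x$ in the middle half of the chain *regular* if $G_x\le M$ and $J_{x+i}\ge j_{|i|}$ for all $i$. Choose $M$ large and the numbers $j_n>0$ small, so that each such site is regular with probability at least $1-\eta/12$. This is possible by Eq. (S1) and $J_i>0$.

We claim that there is $\delta>0$ with

$$\Psi(\psi_{\{x\}})\ge\delta\tag{S2}$$

for all regular $x$ and all large $L$.

Suppose not. Then there is a sequence $\chi_L=\tau_x^1\Omega$ with $L\to\infty$ and $\Psi(\chi_L)\to0$. Move $x$ to the origin and regard configurations as finite subsets of $\mathbb Z$.

By Lemma 1, $\chi_L$ is within $cMe^{-r/2\xi}$ of a vector supported on the finitely many subsets of $[-r,r]$. This holds in $\ell^2$, $\ell^{2q}$ and $\ell^{2q'}$. A subsequence therefore converges in all three norms to a unit vector $\chi$ with $S_q(\chi)=S_{q'}(\chi)$. Equality of two Rényi entropies forces all nonzero weights to be equal, so $\chi$ has finite support.

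The magnon number of $\chi_L$ is bounded, and it is nonzero because $\chi_L\perp\Omega$. Its energy relative to $\Omega$ is therefore bounded too.

Choose $\alpha$ in the support of $\chi$ whose rightmost magnon, at $y$, is as far right as possible. Let $\alpha'$ be $\alpha$ with this magnon moved to $y+1$. The configuration $\alpha'$ and all its neighbours under hopping, except $\alpha$, have a magnon to the right of $y$. Their amplitudes tend to zero.

The eigenvalue equation at $\alpha'$ then gives $J_y\chi_L(\alpha)\to0$. This contradicts $J_y\ge j_{|y|}$ and proves Eq. (S2).

*(iii) Many droplets.* Take at most $m$ regular sites $x_l$ at mutual distances at least $s$, and put $T_l=\tau^1_{x_l}$. Let $p=2q$ or $2q'$.

Replace each $T_l$ by its approximant of radius $r=\lfloor(s-1)/2\rfloor$. The approximants have disjoint supports, so the $\ell^p$ norm of their product applied to $\Omega$ factorizes. Lemma 1 gives

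$$\Big|\,\big\|\textstyle\prod_lT_l\Omega\big\|_p-\prod_l\|T_l\Omega\|_p\Big|\le2m(cM)^me^{-r/2\xi}.$$

Both terms are at least $(cM)^{-m}$, because $T_l^2=1$. For $s$ large, depending on $m$ and $M$, we obtain

$$\Psi\big(\textstyle\prod_lT_l\Omega\big)\ge\sum_l\Psi(T_l\Omega)-1.\tag{S3}$$

*(iv) Good windows.* Tile the middle half of the chain with windows of $w=ms$ sites. Each consists of $m$ segments of length $s$, whose central sites we mark. Call a window *good* if:

1. $G\le M$ at both bounding bonds;
2. at least half of its marked sites are regular;
3. $C_i\le M'$ at all its sites.

Conditions 1 and 2 each fail with probability at most $\eta/6$, whatever $m$ and $s$ are. Condition 1 bounds $K_B$ by a constant $K_*$.

Choose $m$ with $m\delta/2\ge2K_*+2$, and then $s$ so that Eq. (S3) holds. Finally choose $M'$ so that condition 3 fails with probability at most $\eta/6$. By Markov's inequality, at least half of the windows are good with probability at least $1-\eta$.

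Say that $A$ *matches* a good window $B$ if $A\cap B$ is exactly the set of its regular marked sites. By Eqs. (S2) and (S3), a matched window contributes at least 1 to the sum in Eq. (7). Hence $\Psi(\psi_A)$ is at least the number of matched windows.

*(v) Most eigenstates match many windows.* Adding or removing a site $i$ in $A$ changes the energy by at most $\|[H,\tau_i^1]\|\le cC_i$.

Draw $A$ with Gibbs weights and condition on its part outside a good window. The window is then matched with probability at least $2^{-w}e^{-c|\beta|M'w}$, which does not depend on $L$.

The number of matched windows thus dominates a binomial variable with mean proportional to $L$. Chernoff's bound gives Eq. (3). ∎

## S3. THEOREM 1 IN THE FOCK BASIS

Let $U_0$ diagonalize $H_0$, with dressed spins $\tau^{0,\mu}_y$, prefactors $C_y^0$, and the same convention for $\Omega$. The Fock amplitudes of the eigenstates of $H$ are the columns of $U'=U_0^\dagger U$.

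Approximating both operators on disjoint balls gives

$$\|[\tau_i^\mu,\tau_y^{0,\mu'}]\|\le c(C_i+C_y^0)e^{-|i-y|/2\xi}.$$

The left side is also the norm of the commutator of $U'\sigma_i^\mu U'^\dagger$ with $\sigma_y^{\mu'}$. Averaging over distant Pauli strings shows that $U'$ obeys the locality bound of (L), with length $4\xi$ and prefactors

$$c\Big(C_i+\sum_yC_y^0e^{-|i-y|/4\xi}\Big).$$

As in Eq. (S1), these have tail exponent $k-1>1$. Enlarging $\xi$ and the $C_i$, we may use the same data for $U$, $U_0$ and $U'$.

Lemmas 1 and 2 apply to $U'$, so only the droplet of step (ii) must be replaced. We use a two-magnon droplet.

Let $x$ be regular and $u=\sigma^1_x\sigma^1_{x+1}\Omega$. Since $\tau_i^3\Omega=\Omega$,

$$\|(1-\tau_i^3)u\|\le cC_ie^{-|i-x|/\xi}.$$

The sum of these norms over $|i-x|>r_1$ is less than 1 for some $r_1=r_1(M)$. So $u$ overlaps an eigenstate $\psi_{N_x}$ with $N_x\subset[x-r_1,x+r_1]$, and this eigenstate has two magnons.

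The operator $T_x=\prod_{i\in N_x}U'\sigma_i^1U'^\dagger$ squares to 1 and has exponential tails with a prefactor depending only on $M$. Steps (iii)–(v) therefore go through with $N_x$ in place of $\{x\}$, once Eq. (S2) holds for $\psi_{N_x}$.

Suppose it fails. As in step (ii), the Fock amplitudes converge along a subsequence to a finitely supported vector. The finitely many Fock states involved, and $\psi_{N_x}$ itself, have uniform tails in the spin basis by (L).

Pass to a further subsequence along which these states, their energies relative to $\Omega$, and the fields all converge. We obtain a two-magnon eigenvector $\chi$ of $H$ on $\mathbb Z$ that lies in a finite-dimensional $H_0$-invariant subspace $\mathcal V$.

On two magnons, $H=H_0+\Delta P+\text{const}$, where $P$ projects on adjacent pairs. Hence $P\chi\in\mathcal V$.

Grade the two-magnon space by the separation $n\ge1$. Then $H_0$ is block tridiagonal. Its off-diagonal blocks are $\frac12(1+\text{shift})$ and its adjoint, both injective on $\ell^2(\mathbb Z)$. There are two cases.

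- If $P\chi\neq0$, then $H_0^nP\chi$ has a nonzero component at separation $n+1$ and none beyond. These vectors are linearly independent, which is impossible in $\mathcal V$.
- If $P\chi=0$, then $\chi$ is an eigenvector of $H_0$ vanishing at separation 1. The eigenvalue equation makes it vanish at separations $2,3,\dots$ in turn, so $\chi=0$.

Both cases are contradictions. ∎

## S4. STRONG-DISORDER LIMIT

In this section constants are independent of $h$ as well as $L$. In an open chain we discard a bounded number of sites near the ends.

For large $h$, (SL) gives (L) with $\xi=1/(8\ln2)$, $C_i=e^{R_i/\xi}$, $k=4$, and $K$ independent of $h$. Thus $Q=[1/2,\infty]$, and $\mathbb EK_B\le c$ by Eq. (S1).

*(i) Removing the half-filling constraint.* By Lemma 1, changing $A$ at site $i$ changes $S_q(\psi_A)$ by at most $k_i=2\ln(cC_i)$. Under a uniformly random $A$, McDiarmid's inequality [13] makes $S_q$ sub-Gaussian with variance proxy $\frac14\sum_ik_i^2$.

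Conditioning on half filling, an event of probability at least $1/(L+1)$, shifts the mean by at most

$$\Big[\tfrac12\ln(L+1)\sum_ik_i^2\Big]^{1/2}.$$

The disorder average of this shift is $o(L)$. From now on $\mathbb E$ averages over the disorder and a uniformly random $A$.

*(ii) Reduction to a finite matrix.* Fix a large integer $r$, depending only on $\nu$ and $\zeta$. Let $\mathcal E_x$ be the event that $R_i\le\frac12\max(r,|i-x|)$ for all $i$. For large $r$ it fails with probability at most $h^{-2}$.

Put $A_x=A\cap[x-r,x+r]$ and $\Lambda_x=[x-2r,x+2r]$. On $\mathcal E_x$, and for $r$ large, two facts hold.

- For $\|O\|\le1$ supported within distance 2 of $x$, the expectations of $O$ in $\psi_A$ and $\psi_{A_x}$ differ by at most $\sum_{|i-x|>r}\|[\tau_i^1,O]\|\le ch^{-4}$.
- The state $\psi_{A_x}$ is within $ch^{-4}$ of its projection $\phi$ on the configurations that are all up outside $\Lambda_x$.

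Let $H_x$ be the compression of $H$ to those configurations. Only two hopping terms lead out of them. Dropping a constant, we get for some real $E$

$$\|(H_x-E)\phi\|\le ch^{-4},\qquad H_x=-\sum_{i\in\Lambda_x}h_iS_i^z+V,\qquad\|V\|\le c.\tag{S4}$$

*(iii) Local resonances.* Differences of field energies in $\Lambda_x$ are nonzero linear forms $f=\sum\epsilon_ih_i$ with $\epsilon_i\in\{0,\pm1\}$, which we count up to sign. Each has density at most $1/2h$. Any two are linearly independent and have joint density at most $1/4h^2$. Let $g_x=\min_f|f|\le h$.

We call the site $x$:

- *quiet* if $\mathcal E_x$ holds and $g_x>h^{1/8}$;
- *simple* if $\mathcal E_x$ holds, one form has $|f|\le h^{1/8}$, all others exceed $h^{1/2}$ in modulus, and $|f+s|>h^{-1/8}$ for every difference $s$ of Ising energies between configurations of $\Lambda_x$;
- *bad* otherwise.

The density bounds give

$$\mathbb P(\text{bad})\le ch^{-9/8},\qquad\mathbb P(\text{simple})\le ch^{-7/8},\qquad\mathbb E[g_x^{-2};\text{quiet}]\le ch^{-9/8}.\tag{S5}$$

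Let $\alpha$ be a configuration whose field energy is nearest to $E$. By Eq. (S4), it is within $c$ of $E$. If $x$ is quiet, Eq. (S4) puts $\phi$ within $c/g_x$ of $|\alpha\rangle$, up to a phase.

If $x$ is simple, $\alpha$ has at most one partner differing from it by the resonant form. Let $\Pi$ project on $\alpha$ and this partner. All other field energies are at least $h^{1/2}-c$ from $E$, so

$$\|(1-\Pi)\phi\|\le ch^{-1/2},\qquad\|\Pi(H_x-E)\Pi\phi\|\le ch^{-1/2}.$$

When the partner exists, the two levels of $\Pi H_x\Pi$ are more than $h^{-1/8}$ apart. In either case $\phi$ is within $ch^{-3/8}$ of an eigenvector of $\Pi H_x\Pi$.

We call the approximating vector the *ideal state* at $x$. It is a single configuration unless $f=h_y-h_{y+1}$ and the spins $y,y+1$ are antiparallel. In that case the off-diagonal element is $J_y/2$, and the ideal state has entropy $s_q(v_y)$, where

$$v_y=\frac{h_y-h_{y+1}-\Delta(J_{y-1}S^z_{y-1}-J_{y+1}S^z_{y+2})}{J_y}.$$

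Define the *cell* of $x$ to be the bond $\{y,y+1\}$ if $x$ is simple, $f=h_y-h_{y+1}$, and $x$ belongs to this bond. Otherwise the cell is $\{x\}$.

For non-bad $x$, the ideal state restricts to a pure state of the cell. The probability that $\psi_A$ is not found in this cell state is at most $cg_x^{-2}$ for quiet $x$, and $ch^{-3/4}$ for simple $x$.

*(iv) Mean entropy of a bond.* Let $X_y^q=s_q(v_y)$ if $y$ is simple with $f=h_y-h_{y+1}$ and its ideal state is antiparallel on that bond. Otherwise let $X_y^q=0$.

Consider the projector that fixes $S^z_{y-1}$ and $S^z_{y+2}$ and requires the bond to be antiparallel. Its expectation in $\psi_A$, averaged over all $A$, equals its normalized trace $1/8$. At a simple site of this type, each of the four neighbour configurations therefore occurs with an antiparallel bond for a fraction $1/8+O(h^{-3/8})$ of the labels.

The density of $h_y-h_{y+1}$ is $(1+o(1))/2h$ on $[-h^{1/8},h^{1/8}]$. Integrating over it removes the Ising shift and produces a factor $J_y$. With Eq. (S5), this gives

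$$\mathbb EX_y^q=\frac{d_q+o(1)}h\qquad(q\ge1).\tag{S6}$$

Also $X_y^q\le F_y$, where $F_y$ is the maximum of $s_1(v_y)$ over the four neighbour configurations. The $F_y$ are bounded, have finite-range dependence, and have mean at most $c/h$.

*(v) Upper bound for $q=1$.* The cells cover the chain, so $S_1(\psi_A)$ is at most the sum of the Shannon entropies of the distinct cells.

- A cell containing a bad site contributes at most $\ln4$.
- The cell of a quiet site contributes at most $cg_x^{-2}\ln h$.
- Any other cell contributes its ideal entropy, up to $ch^{-3/8}\ln h$.

By Eqs. (S5) and (S6),

$$\limsup_{L\to\infty}\frac{\mathbb ES_1}L\le\frac{d_1+o(1)}h.\tag{S7}$$

*(vi) Lower bounds.* Fix $\lambda>0$ and take a block $B$ of $\lfloor\lambda h\rfloor$ sites. Call it *clean* if no site within distance $r+1$ of it is bad. By Eq. (S5), this has probability $1-o(1)$.

On a clean block, apply step (iii) to the droplet $\psi_{A\cap B}$. The cells of the sites within distance $r$ of $B$ are pairwise disjoint or identical. Let $\Phi$ be the product of their ideal states, with up spins elsewhere.

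Since $R_i\le r$ on $B$, the probability of a magnon outside these cells is $o(1)$. The projectors on the cell states commute, so $1-|\langle\Phi|\psi_{A\cap B}\rangle|^2$ is at most the sum of the failure probabilities. By Eq. (S5), the mean of this sum on clean blocks tends to zero. Thus, with a suitable phase, $\|\psi_{A\cap B}-\Phi\|_2\to0$ in probability.

Put $Y_q=S_q(\Phi)$ on clean blocks and $Y_q=0$ otherwise. On a clean block, $Y_q$ is the sum of the $X_y^q$, except for $O(r)$ terms near the edges, each of mean $O(1/h)$.

For $q\ge1$, $Y_q$ is bounded by a sum of $\lambda h+O(r)$ variables $F_y$, whose second moment stays bounded as $h\to\infty$. Hence the $Y_q$ are uniformly integrable, and Eq. (S6) gives $\mathbb EY_q\to\lambda d_q$.

For $q>1$,

$$\big|\|\psi_{A\cap B}\|_{2q}-\|\Phi\|_{2q}\big|\le\|\psi_{A\cap B}-\Phi\|_2,\qquad\|\Phi\|_{2q}\ge e^{-Y_1/2}.$$

So $S_q(\psi_{A\cap B})-Y_q\to0$ in probability.

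Take $\Psi=S_q$ or $\Psi=S_{q_1}-S_q$ with $1<q_1<q$, and let $d=d_q$ or $d=d_{q_1}-d_q$ accordingly. Nonnegativity of $\Psi$ and uniform integrability give

$$\mathbb E\Psi(\psi_{A\cap B})\ge\lambda d-o(1).$$

Tile the chain with such blocks and use Eq. (7) with $\mathbb EK_B\le c$. Letting $L\to\infty$, then $h\to\infty$, then $\lambda\to\infty$ gives

$$\liminf_{h\to\infty}\ \liminf_{L\to\infty}\ \frac hL\,\mathbb E\Psi(\psi_A)\ge d.\tag{S8}$$

*(vii) Conclusion.* Equation (S8) is the lower bound of Theorem 2 for $q>1$. It extends to $q=1$ because $S_1\ge S_{q_1}$ and $d_{q_1}\uparrow d_1$ as $q_1\downarrow1$.

For the upper bound at $q>1$, use $S_q\le S_1-(S_{q_1}-S_q)$. Equations (S7) and (S8) bound the limit by $d_1-d_{q_1}+d_q$, which tends to $d_q$ as $q_1\downarrow1$. Dividing by $\ln\mathcal N\sim L\ln2$ gives the stated limit.

For $q=1/2$, keep only the antiparallel bond cells of $\Phi$ with $|v_y|\le v_*$. Their number has bounded moments, and taking a marginal cannot increase a Rényi entropy. Steps (iv) and (vi), applied to this marginal, give Eq. (S8) for $\Psi=S_{1/2}$ with

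$$d=\frac{\bar J}4\int_{-v_*}^{v_*}s_{1/2}(v)\,dv .$$

This diverges as $v_*\to\infty$, because $s_{1/2}(v)\sim1/|v|$. Monotonicity covers $q<1/2$.

It remains to evaluate the integrals. Put $v=\sinh u$. Then $s_1=\ln(2\cosh u)-u\tanh u$ and $s_\infty=\ln(1+e^{-2|u|})$. Integration by parts gives

$$\int s_1\,dv=\int\frac{du}{\cosh u}=\pi,\qquad\int s_\infty\,dv=2\int_0^1\frac{1-t^2}{1+t^2}\,dt=\pi-2 .$$

Directly,

$$\int s_2\,dv=\int\ln\frac{v^2+1}{v^2+1/2}\,dv=(2-\sqrt2)\pi .$$

These give Eq. (6). ∎

## S5. LIMITED LEVEL ATTRACTION IMPLIES (SL) FOR RANDOM EXCHANGE

Reference [7] treats open chains

$$\sum_x\tilde h_x\sigma_x^3+\sum_I\gamma^{|I|}\tilde\xi_IW_I ,$$

where $I$ runs over intervals, the $W_I$ are deterministic with norm at most 1, and $\tilde h_x,\tilde\xi_I$ are independent and uniform on $[0,1]$.

Take $W_I$ to be the normalized XXZ bond for $|I|=2$, and zero otherwise. This is Eq. (2) with $J_i$ uniform on $[0,1]$ and $\gamma^2\propto1/h$, up to a rescaling and a multiple of the conserved magnetization. Neither change affects the eigenvectors.

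Limited level attraction states that, on every interval of $n$ sites, the smallest level spacing is below $\epsilon$ with probability at most $C_0^n\epsilon^{\nu_0}$. Assume it with $C_0,\nu_0$ independent of $L$ and of small $\gamma$.

Theorem 1 and Corollary 1 of Ref. [7] then give a diagonalizing unitary $U$, a random set $\mathcal R$, and constants $c_1,c_2,\zeta>0$ with the following properties. Each dressed spin is a sum $\tau_i^\mu=\sum_{I\ni i}O_I$ of operators supported on intervals, and

$$\sum_{I\ni i}\gamma^{-c_1|I\setminus(\mathcal R\cup\{i\})|}\,\|O_I\|\le c,\qquad\mathbb P\big(|I\cap\mathcal R|\ge|I|/2\big)\le\gamma^{c_2|I|^\zeta}.$$

Let $R_i$ be the least $R\ge1$ such that, for every $r\ge R$, each interval of $r$ sites adjacent to $i$ is less than half covered by $\mathcal R$.

For $r\ge R_i$, the terms reaching beyond distance $r$ have total norm at most $c\gamma^{c_1r/2}$. Moreover,

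$$\mathbb P(R_i>r)\le2\sum_{n\ge r}\gamma^{c_2n^\zeta}.$$

For large $h$ and small enough $\nu$, this is (SL). For this chain, Theorem 1 in the spin basis at large $h$, and Theorem 2 with $\bar J=1/2$, thus require only limited level attraction.

## References

1. N. Macé, F. Alet and N. Laflorencie, Phys. Rev. Lett. **123**, 180601 (2019); arXiv:1812.10283.
2. K. S. Tikhonov and A. D. Mirlin, Phys. Rev. B **97**, 214205 (2018).
3. G. De Tomasi, I. M. Khaymovich, F. Pollmann and S. Warzel, Phys. Rev. B **104**, 024202 (2021).
4. S. Roy and D. E. Logan, *The Fock-space landscape of many-body localisation*, arXiv:2408.12685.
5. B. Saha, D. E. Logan and S. Roy, *Statistics of Fock-space correlation lengths in the many-body localised phase*, arXiv:2611.17306.
6. J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).
7. W. De Roeck, A. Hannani and F. Huveneers, *A Proof of Many-Body Localization from the Limited Level Attraction Assumption*, arXiv:2612.37679.
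8. D. S. Borgnia *et al.*, *Many-Body Localization in One-Dimensional Spin Chains*, arXiv:2612.43760.
9. A. D. Mirlin and F. Evers, Phys. Rev. B **62**, 7920 (2000).
10. C. Monthus, Entropy **18**, 122 (2016); arXiv:1510.03711.
11. P. Arrighi, V. Nesme and R. Werner, J. Comput. Syst. Sci. **77**, 372 (2011).
12. S. Bravyi, M. B. Hastings and F. Verstraete, Phys. Rev. Lett. **97**, 050401 (2006).
13. C. McDiarmid, *On the method of bounded differences*, in *Surveys in Combinatorics* (Cambridge University Press, 1989).
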